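\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[A short proof of the optimal decay rate]{A short proof of the optimal decay rate for waves on a square damped on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the wave equation on the unit square with Dirichlet boundary conditions and constant damping on a strip, the energy of classical solutions decays at the exact rate $t^{-4/3}$. The upper bound is due to Stahn and the lower bound to Nonnenmacher. We give a short, self-contained proof of both. The upper bound comes from testing the stationary equation against a sine which is cut off in a thin layer. The lower bound comes from one explicit function.
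\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\subsection{The main result}
Fix $a_0>0$ and $\sigma\in(0,1)$, and put $a(x)=a_0$ for $x<\sigma$ and $a(x)=0$ for $x>\sigma$. On the square $\Box=(0,1)^2$, with coordinates $(x,y)$, we study the problem
  \begin{equation*}
    \begin{cases}
      u_{tt}-\Delta u+2a(x)u_t=0 & \text{in } (0,\infty)\times\Box,\\
      u=0 & \text{on } (0,\infty)\times\partial\Box,\\
      (u,u_t)=U_0=(u_0,u_1) & \text{at } t=0,
    \end{cases}
  \end{equation*}
and its energy
  \begin{equation*}
    E(t,U_0)=\frac12\int_\Box \abs{\nabla u}^2+\abs{u_t}^2\,dx\,dy .
  \end{equation*}
The classical data form the space $D=(H^2\cap H^1_0)\times H^1_0(\Box)$. We use the norm $\norm{U_0}_D^2=\norm{\Delta u_0}_{L^2}^2+\norm{\nabla u_1}_{L^2}^2$, which is equivalent to that of $H^2\times H^1$. This note contains a new proof of the main result of \cite{Stahn}:
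  \begin{Theorem}[Stahn; lower bound by Nonnenmacher]\label{thm: decay}
    For $t\geq1$,
    \[ \sup_{\norm{U_0}_D=1}E(t,U_0)^{1/2}\approx t^{-2/3}. \]
  \end{Theorem}
Section \ref{sec: notation} fixes the notation. In Section \ref{sec: stationary} we prove a one-dimensional statement, Theorem \ref{thm: stationary} below, and in Section \ref{sec: decay} we deduce Theorem \ref{thm: decay} from it.

\subsection{The semigroup}
On $\Ho=H^1_0\times L^2(\Box)$, with the gradient norm on the first factor, let
  \begin{equation*}
    A=\begin{pmatrix}0&-1\\-\Delta&2a(x)\end{pmatrix},\qquad D(A)=D .
  \end{equation*}
By the Lumer--Phillips theorem, $-A$ generates a contraction semigroup. We have $(u,u_t)=e^{-tA}U_0$ and $E(t,U_0)=\frac12\|e^{-tA}U_0\|_\Ho^2$. If $U_0\in D$, this orbit is continuous in $D$ and continuously differentiable in $\Ho$. We need no semigroup theory beyond these facts.

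\subsection{Comparison with earlier proofs}
Polynomial decay on rectangles and partially rectangular domains goes back to \cite{LiuRao} and \cite{BurqHitrik}. Anantharaman and L\'eautaud \cite{AL} proved the bound $E^{1/2}\lesssim t^{-1/2}$ in great generality and asked for the exact rate when the damping is constant on a strip. In \cite[Appendix B]{AL}, Nonnenmacher located a branch of eigenvalues which excludes any rate faster than $t^{-2/3}$. Stahn \cite{Stahn} proved the matching upper bound. He solved the separated stationary problem explicitly and estimated the solution, and the determinant of the transmission conditions, in four frequency regimes.

To our knowledge the simplest proof of the upper bound so far is that of Datchev and Kleinhenz \cite{DK}, who work on the torus and allow dampings vanishing like a power $\beta\geq0$ of the distance to the undamped strip. For $\beta=0$ their final decomposition of the right-hand side can be omitted. What remains is a Morawetz identity with a frequency-dependent weight, followed by two weighted estimates for the derivative of the solution in the damped region and a series of absorptions. This method is developed further in \cite{KW} and \cite{K25}. The case $\beta=0$ is also covered by a contradiction argument of Sun \cite[Appendix A]{Sun}. Kleinhenz \cite{K19} obtained lower bounds from quasimodes. In these works the passage between stationary estimates and decay rates rests on the theorems of Borichev--Tomilov \cite{BT} and Batty--Duyckaerts \cite{BD}.

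Several of our ingredients are borrowed. Cutting off at a frequency-dependent scale in order to compare with the undamped equation is an idea from \cite{BurqHitrik}, and the width of our layer is essentially the one in \cite{DK}. The combination of a time cutoff with Plancherel's theorem is a standard device; see for instance \cite{BurqHitrik} and \cite{CSVW}. Our quasimode imitates the eigenfunctions of Nonnenmacher and the construction in \cite{K19}.

The main simplification is to put the cutoff, and all derivatives, on an explicit test function. One identity, (\ref{eq: green}) below, then expresses the solution in the undamped region through the right-hand side and the values of the solution in the layer. No derivative of the solution occurs in it, so the damping controls it directly, and the Cauchy--Schwarz inequality gives the sharp exponent in all regimes at once. For the lower bound no eigenvalue equation has to be solved, and neither bound uses \cite{BT} or \cite{BD}.

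\subsection{From waves to one-dimensional stationary waves}
For $m\in\pi\N=\{\pi,2\pi,\dots\}$ let $e_m(y)=\sqrt2\sin(my)$. Inserting $e^{ist}u(x)e_m(y)$ into the wave equation leads to the operator
  \begin{equation*}
    P_m(s)=-\partial_x^2+m^2-s^2+2isa(x)
  \end{equation*}
on the interval $(0,1)$. The exponent in Theorem \ref{thm: decay} is the reciprocal of the exponent $3/2$ in
  \begin{Theorem}\label{thm: stationary}
    Let $m\geq1$ be a real number.
    \begin{enumerate}
      \item[(i)] For all $s\in\R$ and $u\in H^2\cap H^1_0(0,1)$,
      \[ \norm{u'}+(m+\abs{s})\norm{u}\lesssim m^{3/2}\norm{P_m(s)u}. \]
      \item[(ii)] For $s=\sqrt{m^2+\pi^2/(1-\sigma)^2}$ there is $v\in H^2\cap H^1_0(0,1)$ with $\norm{v}=1$ and $\norm{P_m(s)v}\lesssim s^{-1/2}$.
    \end{enumerate}
  \end{Theorem}

\section{Notation and conventions}\label{sec: notation}
\emph{Constants.} We write $X\lesssim Y$ if $X\leq CY$ with a constant $C$ depending only on $a_0$ and $\sigma$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. In particular, constants never depend on $m$, $s$ or $t$.

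\emph{Norms.} A norm without subscript is that of $L^2(0,1)$ or, for functions of $(x,y)$, that of $L^2(\Box)$.

\emph{Scalars.} Functions are complex valued. Splitting into real and imaginary parts shows that real data give the same supremum in Theorem \ref{thm: decay}. Since complex conjugation turns $P_m(s)$ into $P_m(-s)$, we may assume $s\geq0$ in the proof of Theorem \ref{thm: stationary}.

\section{Proof of Theorem \ref{thm: stationary}}\label{sec: stationary}
For part (i) we test the equation $P_m(s)u=f$ twice. Testing with $\overline u$ controls $u$ where the damping acts, and testing with a truncated sine carries this control to the rest of the interval. Part (ii) is a direct computation.

\subsection{The damped region}
The real and imaginary parts of $\int_0^1 f\overline u$ give
  \begin{align}
    \norm{u'}^2+(m^2-s^2)\norm{u}^2&\leq\norm{f}\norm{u},\label{eq: real}\\
    2a_0s\norm{u}_{L^2(0,\sigma)}^2&\leq\norm{f}\norm{u}.\label{eq: imaginary}
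  \end{align}
By (\ref{eq: real}), the bound for $\norm{u'}$ in (i) follows once we have shown
  \begin{equation}\label{eq: goal}
    (m+s)\norm{u}\lesssim m^{3/2}\norm{f}.
  \end{equation}
Moreover, (\ref{eq: real}) and Poincar\'e's inequality $\norm{u'}\geq\pi\norm{u}$ yield
  \begin{equation}\label{eq: elliptic}
    \norm{u}\leq\norm{f}\quad\text{if } s^2\leq m^2+1,
  \end{equation}
which implies (\ref{eq: goal}) for these $s$. So let $s^2>m^2+1$ and put $k=\sqrt{s^2-m^2}$. Since $s\leq k+m$, we have
  \begin{equation}\label{eq: k}
    k\geq1\quad\text{and}\quad s/k\leq 2m .
  \end{equation}

\subsection{The undamped region}
Fix a smooth $\chi_0:\R\to[0,1]$ which equals $0$ on $(-\infty,-\sigma]$ and $1$ on $[0,\infty)$. Then $\chi(x)=\chi_0(m^{1/2}(x-\sigma))$ passes from $0$ to $1$ within the layer $I=[\sigma-\sigma m^{-1/2},\sigma]\subseteq[0,\sigma]$. Given $\xi\in(\sigma,1)$, let
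  \begin{equation*}
    \varphi(x)=\chi(x)\,\frac{\sin(k(\xi-x))}{k}.
  \end{equation*}
We have $\varphi(0)=\varphi'(0)=\varphi(\xi)=0$ and $\varphi'(\xi)=-1$. Hence two integrations by parts give
  \begin{equation}\label{eq: green}
    u(\xi)=\int_0^\xi ug\,dx-\int_0^\xi f\varphi\,dx,
  \end{equation}
where
  \begin{equation*}
    g=-\varphi''-k^2\varphi+2isa\varphi
     =(2isa\chi-\chi'')\frac{\sin(k(\xi-x))}{k}+2\chi'\cos(k(\xi-x)).
  \end{equation*}
The function $g$ vanishes outside $I$, because $\chi=0$ to the left of $I$, while $\chi=1$ and $a=0$ to the right of $I$. On $I$ we have, by (\ref{eq: k}),
  \begin{equation}\label{eq: g}
    \abs{g}\lesssim\frac{s+m}{k}+m^{1/2}\lesssim m .
  \end{equation}
As $I$ has length at most $m^{-1/2}$, it follows that $\norm{g}\lesssim m^{3/4}$. The Cauchy--Schwarz inequality in (\ref{eq: green}) now shows that
  \begin{equation*}
    \abs{u(\xi)}\lesssim m^{3/4}\norm{u}_{L^2(0,\sigma)}+k^{-1}\norm{f}\qquad(\sigma<\xi<1).
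  \end{equation*}
Therefore $\norm{u}^2\lesssim m^{3/2}\norm{u}_{L^2(0,\sigma)}^2+k^{-2}\norm{f}^2$. We multiply by $s^2$ and use (\ref{eq: imaginary}) and (\ref{eq: k}) to get
  \begin{equation*}
    (s\norm{u})^2\lesssim m^{3/2}\norm{f}\cdot s\norm{u}+m^2\norm{f}^2 .
  \end{equation*}
Thus $s\norm{u}\lesssim m^{3/2}\norm{f}$. Since $m<s$, this proves (\ref{eq: goal}) and hence part (i).

\subsection{An explicit quasimode}
In part (ii) we have $s^2-m^2=k^2$ with the fixed number $k=\pi/(1-\sigma)$. Let $\kappa=(1+i)\sqrt{a_0s}$, so that $\kappa^2=2isa_0$, and let $b=k\kappa^{-1}\tanh(\kappa\sigma)$. Define
  \begin{equation*}
    v(x)=
    \begin{cases}
      \dfrac{k\sinh(\kappa x)}{\kappa\cosh(\kappa\sigma)} & (0\leq x\leq\sigma),\\[2ex]
      \sin(k(x-\sigma))+b\cos\bigl(\tfrac k2(x-\sigma)\bigr) & (\sigma\leq x\leq1).
    \end{cases}
  \end{equation*}
At $x=\sigma$ both pieces have value $b$ and derivative $k$, and $v(0)=v(1)=0$. So $v\in H^2\cap H^1_0(0,1)$, and
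  \begin{equation*}
    P_m(s)v=
    \begin{cases}
      -k^2v & \text{on }(0,\sigma),\\
      -\tfrac34k^2b\cos\bigl(\tfrac k2(x-\sigma)\bigr) & \text{on }(\sigma,1).
    \end{cases}
  \end{equation*}
From $\abs{\sinh z}\leq\cosh(\Re z)$, $\abs{\cosh z}\geq\sinh(\Re z)$ and $s\geq1$ we obtain
  \begin{equation*}
    \abs{b}\leq\max_{[0,\sigma]}\abs{v}\leq\frac{k}{\abs{\kappa}}\coth(\sigma\sqrt{a_0s})\lesssim s^{-1/2}.
  \end{equation*}
Hence $\norm{P_m(s)v}\lesssim s^{-1/2}$. Finally, $\norm{v}$ is at least the distance in $L^2(\sigma,1)$ from $\sin(k(x-\sigma))$ to the multiples of $\cos(\frac k2(x-\sigma))$. This distance is positive and depends only on $\sigma$. Dividing $v$ by its norm proves part (ii). \qed

\section{The exact decay rate}\label{sec: decay}

\subsection{The upper bound}
Let $u$ be the solution with data $U_0\in D$. Expand it as $u=\sum_{m\in\pi\N}u_m(t,x)e_m(y)$. Then $L_mu_m=0$, where $L_m=\partial_t^2-\partial_x^2+m^2+2a\partial_t$. The energy is the sum of the quantities
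  \begin{equation*}
    E_m(t)=\tfrac12\bigl(\norm{\partial_tu_m}^2+\norm{\partial_xu_m}^2+m^2\norm{u_m}^2\bigr),
  \end{equation*}
and each of them is nonincreasing, since $E_m'=-2\int_0^1a\abs{\partial_tu_m}^2dx$. Expanding the data in the eigenfunctions $e_l(x)e_m(y)$ of $-\Delta$, whose eigenvalues are $l^2+m^2\geq m^2$, we see that
  \begin{equation}\label{eq: data}
    \sum_m m^2E_m(0)\leq\norm{U_0}_D^2 .
  \end{equation}

Fix $\psi\in C_c^\infty(0,1)$ with $\psi=1$ on $[\frac13,\frac23]$. For $T\geq1$ let $w=\psi(t/T)u_m$, extended by zero to all $t\in\R$. Then
  \begin{equation*}
    F:=L_mw=2T^{-1}\psi'(t/T)(\partial_tu_m+au_m)+T^{-2}\psi''(t/T)u_m
  \end{equation*}
vanishes for $t\notin[0,T]$ and satisfies $\norm{F(t)}^2\lesssim T^{-2}E_m(0)$. The Fourier transforms in $t$ satisfy $\hat w(s)\in H^2\cap H^1_0(0,1)$ and $P_m(s)\hat w(s)=\hat F(s)$. By Theorem \ref{thm: stationary}(i) and Plancherel's theorem,
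  \begin{equation*}
    \int_\R\norm{\partial_tw}^2+\norm{\partial_xw}^2+m^2\norm{w}^2\,dt
    \lesssim m^3\int_\R\norm{F}^2dt\lesssim m^3T^{-1}E_m(0).
  \end{equation*}
Since $w=u_m$ for $T/3\leq t\leq2T/3$, the left-hand side is at least $\frac23TE_m(T)$. So $E_m(T)\lesssim m^3T^{-2}E_m(0)$, and consequently
  \begin{equation*}
    E_m(T)\leq E_m(T)^{2/3}E_m(0)^{1/3}\lesssim T^{-4/3}m^2E_m(0).
  \end{equation*}
Summing over $m$ and using (\ref{eq: data}) gives $E(T,U_0)\lesssim T^{-4/3}\norm{U_0}_D^2$.

\subsection{The lower bound}
For $m\in\pi\N$ take $s$ and $v$ from Theorem \ref{thm: stationary}(ii). Put $V=v(x)e_m(y)$ and $U_0=(V,isV)$. With $P(s)=-\Delta-s^2+2isa(x)$ we have
  \begin{equation*}
    (A+is)U_0=(0,P(s)V),\qquad \norm{V}=1,\qquad \norm{P(s)V}\leq C_0s^{-1/2},
  \end{equation*}
where $C_0$ depends only on $a_0$ and $\sigma$. In particular $\norm{\nabla V}^2\leq\norm{\Delta V}\lesssim s^2$, so $\norm{U_0}_D\lesssim s^2$. Since the semigroup is contractive, the $t$-derivative of $e^{-ist}e^{-tA}U_0$ has norm at most $C_0s^{-1/2}$. Together with $\norm{U_0}_\Ho\geq s$ this gives
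  \begin{equation*}
    \|e^{-tA}U_0\|_\Ho\geq s-C_0ts^{-1/2}.
  \end{equation*}
Given $t\geq1$, choose the smallest $m\in\pi\N$ with $m\geq(2C_0t)^{2/3}$. Then the right-hand side is at least $s/2$, and $s\lesssim t^{2/3}$. Hence
  \begin{equation*}
    \frac{E(t,U_0)^{1/2}}{\norm{U_0}_D}\gtrsim\frac1s\gtrsim t^{-2/3}.
  \end{equation*}
This completes the proof of Theorem \ref{thm: decay}. \qed

\subsection{Higher dimensions and the resolvent}
We close with the two companions of Theorem \ref{thm: decay} in \cite{Stahn}. Neither was used above.
  \begin{Remark}
    Theorem \ref{thm: decay} holds on $(0,1)^d$ for every $d\geq2$, with constants depending also on $d$. In the proof, replace the $e_m$ by the Dirichlet eigenfunctions of $(0,1)^{d-1}$ and $m^2$ by their eigenvalues. For the lower bound use the frequencies $m=\pi\sqrt{n^2+d-2}$, $n\in\N$, whose gaps are at most $\pi$.
  \end{Remark}
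  \begin{Corollary}\label{cor: resolvent}
    For every real $s$ the map $P(s):H^2\cap H^1_0(\Box)\to L^2(\Box)$ is bijective, and $\sup_{\abs{r}\leq\abs{s}}\|P(r)^{-1}\|_{L^2\to L^2}\approx1+\abs{s}^{1/2}$.
  \end{Corollary}
  \begin{proof}
    Expand in the $e_m$, and use Theorem \ref{thm: stationary}(i) for $m\leq\abs{s}$ and (\ref{eq: elliptic}) for $m>\abs{s}$. This gives $\norm{u}\lesssim(1+\abs{s}^{1/2})\norm{P(s)u}$. So $P(s)$ is injective, and as a compact perturbation of the isomorphism $-\Delta$ it is bijective. The lower bound follows from Theorem \ref{thm: stationary}(ii), because the values of $s$ which belong to consecutive $m\in\pi\N$ differ by at most $\pi$.
  \end{proof}
The lower bound in \cite[Theorem 3]{Stahn} is stated without the supremum, but it has to be read as in Corollary \ref{cor: resolvent}. Indeed, let $s\in\pi\N+\pi/2$. Every $m\in\pi\N$ with $m<s$ has $k^2\geq s$, so the first inequality in (\ref{eq: g}) gives $\abs{g}\lesssim s^{1/2}$. Then (\ref{eq: green}) and (\ref{eq: imaginary}) yield $\norm{u}^2\lesssim\norm{f}\norm{u}+\norm{f}^2$. Together with (\ref{eq: elliptic}), this shows that $P(s)^{-1}$ stays bounded along these $s$.

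\end{document}
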